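\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathrm e}

\begin{document}

\title{A Short Proof of Backstepping Stabilization for Coupled Reaction-Advection-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vazquez and Krstic proposed a backstepping controller for coupled parabolic systems with advection and spatially-varying coefficients. We give a short, self-contained proof of $H^1$ stabilization at an arbitrary rate for their whole class of plants. After a change of variables, each row of the kernel solves an ordinary initial-boundary value problem, which one Neumann series settles. Stability follows from one scalar energy inequality. We also show by example that the original stability statement is false for general advection matrices. Our theorem coincides with it when the advection matrix is lower triangular. Otherwise it requires one change, in the advection term of the target system.
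\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} \cite{VK}, Vazquez and Krstic addressed the boundary stabilization of $n$ coupled reaction-advection-diffusion equations with distinct, spatially-varying diffusivities. Their proof has two parts. The kernel equations are reduced, entry by entry, to a first-order system. This system is completed with artificial boundary conditions and referred to the existence theory of \cite{HDVK,HVDK}. The target system is then studied with three Lyapunov functionals and an inductively constructed weight matrix.

In this paper we shorten both parts by letting the backstepping transformation remove the advective coupling along with the reaction. The target system becomes a cascade of scalar equations, and the rows of the kernel decouple. If the travel time from $\xi$ to $x$ is taken as the time variable of a row, its boundary conditions become the usual initial and inflow data of a hyperbolic system. One integral formula then covers all entries and gives existence and regularity together. No artificial boundary conditions or corner compatibility conditions appear, and no result on kernel equations is quoted.

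Some change in the target system is unavoidable. Theorem~1 of \cite{VK} keeps the full advection matrix $\Phi$ in the target, and in that generality it is false: Section~\ref{sec-ex} gives plants that \emph{no} solution of its kernel equations stabilizes. We prove that theorem as stated when $\Phi$ is lower triangular. For arbitrary $\Phi$ we obtain the same conclusion, under the same hypotheses and with a feedback law of the same form, from slightly modified kernel equations. The kernel existence theorem of \cite{VK} is proved for every $\Phi$.

Several ingredients come from earlier work. The factorization in Section~\ref{sec-first} is an operator form of the first-order reduction of \cite{VK}. Triangular trace terms in the target, and the removal of couplings through a commutator on the diagonal, come from hyperbolic backstepping \cite{HDVK,HVDK}; see also \cite{CHOS} for discontinuous kernels. The closest alternative proof we know is that of Deutscher and Kerschbaum \cite{DK}. It assumes diagonal advection, exploits the cascade structure of the target as we do, and solves the kernel equations by successive approximations in canonical coordinates, with artificial boundary conditions. Our weighted norm is Bielecki's device \cite{Bi}, and it plays the role of the weighted bounds in \cite{HDVK}. Hu and Olive \cite{HO} solve constant-coefficient hyperbolic kernel equations on a set larger than the triangle, as we do here with variable coefficients. Correcting boundary values through a Volterra equation, as in Section~\ref{sec-general}, is in the spirit of Malamud's construction of transformation operators \cite{Ma}.

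Section~\ref{sec-plant} states the results. Section~\ref{sec-design} proves closed-loop stability, and Section~\ref{sec-kernels} constructs the kernel. Section~\ref{sec-ex} contains the counterexample, and Section~\ref{sec-concl} concludes.

\section{The coupled system and the main results}\label{sec-plant}
For $u(x,t)\in\mathbb R^n$, $x\in[0,1]$, $t>0$, the plant is
\begin{equation}\label{plant}
u_t=\A u:=(\Sigma(x)u_x)_x+\Phi(x)u_x+\Lambda(x)u,\qquad u(0,t)=0,\quad u(1,t)=U(t).
\end{equation}
Here $\Sigma=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)\in C^3$, with $\epsilon_1>\dots>\epsilon_n>0$ on $[0,1]$. The matrices $\Phi=(\phi_{ij})\in C^2$ and $\Lambda\in C^1$ are arbitrary. These are the hypotheses of \cite{VK}, with ``differentiable'' read as ``continuously differentiable.'' Solutions are understood in the class
\begin{equation}\label{class}
C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)\cap H^1_{\rm loc}([0,\infty);L^2),
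\end{equation}
so the initial condition must satisfy $u_0(0)=0$. The letter $a$ denotes constants that may change from line to line.

The design parameters are a constant matrix $C=\operatorname{diag}(c_1,\dots,c_n)$ and a matrix $\Psi(x)\in C^2$ \emph{with the same diagonal as $\Phi$}. On $\mathcal T=\{0\le\xi\le x\le1\}$, the kernel equation is
\begin{equation}\label{k0}
(\Sigma(x)K_x)_x+\Psi(x)K_x-CK-(K_\xi\Sigma(\xi))_\xi+(K\Phi(\xi))_\xi-K\Lambda(\xi)=0,
\end{equation}
with boundary conditions
\begin{align}
\Sigma K-K\Sigma+\Phi-\Psi&=0 &&\text{on }\xi=x,\label{k1}\\
\tfrac{d}{dx}\big(\Sigma(x)K(x,x)\big)+\Sigma K_x+K_\xi\Sigma+\Psi K-K\Phi+\Lambda+C&=0&&\text{on }\xi=x,\label{k2}\\
K_{ij}(x,0)&=0&&\text{for }i\le j.\label{k3}
\end{align}
For $\Psi=\Phi$ these are the equations derived in \cite[Sec.~III-B]{VK}. (In the theorem statement there, the sign of $K\Phi'$ is misprinted.)

We call a bounded kernel \emph{piecewise $C^1$} if it is $C^1$, with bounded derivatives, off finitely many $C^1$ arcs $\xi=\gamma(x)$. We require that the arcs meet the sides $\xi=0$ and $\xi=x$ in finitely many points, and that the kernel be continuous near these sides, except possibly at the origin. A \emph{solution} is a piecewise $C^1$ kernel that satisfies (\ref{k0}) in the sense of distributions and the boundary conditions pointwise off the arcs.

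\begin{thm}\label{th-main}
Let $\Psi$ be lower triangular, and let $K$ be any solution of (\ref{k0})--(\ref{k3}). Given $u_0\in H^1$ with $u_0(0)=0$, and $\alpha_1>0$, set
\begin{equation}\label{law}
U(t)=\int_0^1K(1,\xi)u(\xi,t)\,d\xi+b(t),\qquad
b(t)=\Big(u_0(1)-\int_0^1K(1,\xi)u_0(\xi)\,d\xi\Big)\e^{-\alpha_1t}.
\end{equation}
Then (\ref{plant}), (\ref{law}) has a unique solution with initial condition $u_0$. Let $c^*=\max_{i,x}\phi_{ii}(x)^2/\epsilon_i(x)$. If $c_i\ge c^*+\delta$ for all $i$ and some $\delta>0$, then
\begin{equation}\label{decay}
\|u(\cdot,t)\|_{H^1}^2\le C_1\e^{-C_2t}\|u_0\|_{H^1}^2,\qquad C_2=\min\{\alpha_1,2\delta\},
\end{equation}
with $C_1$ independent of $u_0$.
\end{thm}

The symbol $\|\cdot\|_{H^1}$ is defined in \cite{VK} as the square of the usual norm, so (\ref{decay}) is exactly the estimate stated there. Every plant is covered by taking for $\Psi$ the diagonal part of $\Phi$. If $\Phi$ is lower triangular, one may also take $\Psi=\Phi$, which gives Theorem~1 of \cite{VK}. The next result supplies the kernel; for $\Psi=\Phi$ it is Theorem~2 of \cite{VK}.

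\begin{thm}\label{th-ker}
For every $\Psi$, triangular or not, (\ref{k0})--(\ref{k3}) has a solution. For every solution, the map
\begin{equation}\label{T}
(Tf)(x)=f(x)-(\mathsf Kf)(x),\qquad (\mathsf Kf)(x)=\int_0^xK(x,\xi)f(\xi)\,d\xi,
\end{equation}
is an isomorphism of $H^1$.
\end{thm}

\section{Control design and stability (proof of Theorem~\ref{th-main})}\label{sec-design}
\subsection{Transformation and target system}
Define $\B w=(\Sigma w_x)_x+\Psi w_x-Cw$ and $G(x)=-K(x,0)\Sigma(0)$. The target system for $w=Tu$ is
\begin{equation}\label{target}
w_t=\B w-G(x)w_x(0,t),\qquad w(0,t)=0,\quad w(1,t)=b(t).
\end{equation}
Condition (\ref{k3}) says that $G$ is strictly lower triangular. The other kernel equations amount to a single operator identity on $H^2_*=\{f\in H^2:f(0)=0\}$.

\begin{prop}\label{p-T}
A piecewise $C^1$ kernel solves (\ref{k0})--(\ref{k2}) if and only if
\begin{equation}\label{I}
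\B Tf=T\A f+Gf'(0)\qquad\text{for all }f\in H^2_*.
\end{equation}
In that case $T$ is an isomorphism of each of $L^2$, $H^1$ and $H^2_*$, and $(Tf)'(0)=f'(0)$ for $f\in H^2_*$.
\end{prop}
\begin{proof}
Let $E_0,E_1,E_2$ be the left-hand sides of (\ref{k0}), (\ref{k1}), (\ref{k2}). For smooth $K$ and $f$ with $f(0)=0$, Leibniz's rule and two integrations by parts give
\begin{equation}\label{green}
\B Tf-T\A f-Gf'(0)=-E_1f'-E_2f-\int_0^xE_0(x,\xi)f(\xi)\,d\xi .
\end{equation}
Multiplied by $v\in C_c^\infty(0,1)$ and integrated, this is Green's formula on $\mathcal T$ with test function $v(x)f(\xi)$. It remains true for a piecewise $C^1$ kernel with $E_0=0$. Indeed, a part of the test function supported in the interior contributes nothing, by the definition of a distributional solution. Near the two sides, the field $(\Sigma K_x,-K_\xi\Sigma)$ is bounded and piecewise continuous, with bounded divergence, so the divergence theorem gives the same boundary terms. Thus (\ref{k0})--(\ref{k2}) imply (\ref{I}), by density. Conversely, testing (\ref{I}) with $f$ supported to the left of $v$ gives $E_0=0$, and then (\ref{green}) gives $E_1=E_2=0$.

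Since $K$ is bounded, the Volterra series for $T^{-1}$ converges on $L^2$ and on $L^\infty$. Extending $K$ by zero, we have $\int_0^1|K(x,\xi)-K(x',\xi)|\,d\xi\le a|x-x'|$, so $\mathsf K$ maps $L^\infty$ boundedly into the Lipschitz functions. Hence $T=I-\mathsf K$ and $T^{-1}=I+\mathsf KT^{-1}$ are bounded on $H^1$.

By (\ref{I}), $T$ is bounded on $H^2_*$. For $f\in H^2_*$ we have $\mathsf Kf=O(x^2)$, so $(Tf)'(0)=f'(0)$. Given $g\in H^2_*$, solve the ordinary differential equation $\A f=T^{-1}(\B g-Gg'(0))$ with $f(0)=0$, $f'(0)=g'(0)$. Then $\B Tf=\B g$, and $Tf$ and $g$ have the same Cauchy data at $0$. So $Tf=g$, and $T$ maps $H^2_*$ onto itself.
\end{proof}

\subsection{Stability of the target system}
We use one classical fact about scalar equations. Let $\epsilon\in C^1$ be positive, let $\phi$ be continuous, and let $\kappa\in\mathbb R$. For $v(\cdot,0)\in H^1_0$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$, the problem
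\begin{equation}\label{scalar}
v_t=(\epsilon v_x)_x+\phi v_x-\kappa v+f,\qquad v(0,t)=v(1,t)=0,
\end{equation}
has a unique solution in the class (\ref{class}), and $\frac d{dt}\int\epsilon v_x^2=-2\int(\epsilon v_x)_xv_t$. This follows from the Sturm--Liouville expansion; see also \cite[Sec.~7.1]{Ev}.

\begin{prop}\label{p-target}
Let $\Psi$ be lower triangular, and let $G$ be bounded and strictly lower triangular. Let $w_0\in H^1$, $w_0(0)=0$, and $b(t)=w_0(1)\e^{-\alpha_1t}$. Then (\ref{target}) has a unique solution starting from $w_0$. If all $c_i\ge c^*+\delta$, this solution satisfies $\|w(\cdot,t)\|^2_{H^1}\le a\e^{-C_2t}\|w_0\|^2_{H^1}$.
\end{prop}
\begin{proof}
Put $\beta=C_2/2$ (for well-posedness alone, $\beta=0$ will do) and $v=\e^{\beta t}(w-xb(t))$. The component $v_i$ solves (\ref{scalar}) with $\epsilon=\epsilon_i$, $\phi=\phi_{ii}$ and $\kappa=c_i-\beta$. By triangularity, its source $f_i$ involves only $b$ and the components $v_j$ with $j<i$, and
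\begin{equation}\label{source}
\|f_i\|_{L^2}\le a\sum_{j<i}\|v_j\|_{H^2}+a\e^{-\alpha_1t/2}\|w_0\|_{H^1}.
\end{equation}
Existence and uniqueness follow by solving for $v_1,\dots,v_n$ in turn.

Let $P=(\epsilon v_{i,x})_x$ and $V=\int_0^1\epsilon v_{i,x}^2\,dx$. Multiplying (\ref{scalar}) by $-2P$ gives
\[
\dot V+2\|P\|_{L^2}^2+2\kappa V=-2\int_0^1P(\phi v_{i,x}+f_i)\,dx\le\|P\|_{L^2}^2+2c^*V+2\|f_i\|_{L^2}^2 .
\]
Since $\kappa\ge c^*$, we get $\dot V+\|P\|_{L^2}^2\le2\|f_i\|_{L^2}^2$. On $H^2\cap H^1_0$, the quantities $V$ and $\|P\|_{L^2}^2$ are equivalent to the squared $H^1$ and $H^2$ norms. Integrating in time and using (\ref{source}), we obtain by induction on $i$
\[
\sup_{t\ge0}\|v_i\|_{H^1}^2+\int_0^\infty\|v_i\|_{H^2}^2\,dt\le a\|w_0\|_{H^1}^2 .
\]
The estimate for $w=\e^{-\beta t}v+xb$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
By Proposition~\ref{p-T}, $u$ solves (\ref{plant}), (\ref{law}) in the class (\ref{class}) if and only if $w=Tu$ solves (\ref{target}) in that class. The datum $w_0=Tu_0$ satisfies $w_0(0)=0$ and $w_0(1)=b(0)$. Apply Proposition~\ref{p-target} and the boundedness of $T$ and $T^{-1}$ on $H^1$.\qed

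\section{Solution of the kernel equations (proof of Theorem~\ref{th-ker})}\label{sec-kernels}
By Proposition~\ref{p-T}, it suffices to find a piecewise $C^1$ kernel satisfying (\ref{I}) and (\ref{k3}). Sections~\ref{sec-first}--\ref{sec-rows} do this for diagonal $\Psi$, which is enough to stabilize every plant. Section~\ref{sec-general} deduces the general case.

\subsection{Completing the square}\label{sec-first}
Let $S=\sqrt\Sigma=\operatorname{diag}(s_1,\dots,s_n)$, and put
\[
F_{ij}=\frac{\phi_{ij}+\delta_{ij}s_is_i'}{s_i+s_j},\qquad D=S\partial_x+F,\qquad W=\Lambda-SF'-F^2 .
\]
Then $SF+FS=\Phi+SS'$, so $\A=D^2+W$. In the same way $\B=\tilde D^2+\tilde W$, with $\tilde D=S\partial_x+\tilde F$. All these coefficients are $C^1$, and $\tilde F$ has the same diagonal as $F$. Consider the system
\begin{align}
S(x)K_x+(KS(\xi))_\xi+\tilde F(x)K-KF(\xi)&=L,\label{f1}\\
S(x)L_x-(LS(\xi))_\xi+\tilde F(x)L+LF(\xi)&=KW(\xi)-\tilde W(x)K,\label{f2}\\
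SK-KS=\tilde F-F,\qquad SL+LS&=\tilde W-W\qquad\text{on }\xi=x.\label{f3}
\end{align}
Suppose that $K$ and $L$ are piecewise $C^1$ and solve it off the arcs. Suppose also that $L$ is continuous, and that $K_{ij}$ jumps only across an arc with $s_i(x)\gamma'(x)=s_j(\gamma(x))$. We claim that (\ref{I}) holds.

Let $\mathsf L$ be the Volterra operator with kernel $L$. For $f\in H^1$, Leibniz's rule and one integration by parts give
\begin{align}
\tilde DTf-TDf&=-\mathsf Lf-K(x,0)S(0)f(0),\label{o1}\\
\tilde D\mathsf Lf+\mathsf LDf&=\tilde WTf-TWf-L(x,0)S(0)f(0).\label{o2}
\end{align}
A jump of $K_{ij}$ would add to (\ref{o1}) a multiple of $s_i\gamma'-s_j(\gamma)$, which is zero. For $f\in H^2_*$, apply (\ref{o1}) to $f$ and to $Df$, and then (\ref{o2}) to $f$:
\[
\tilde D^2Tf=\tilde D(TDf-\mathsf Lf)=TD^2f-(\mathsf LD+\tilde D\mathsf L)f+Gf'(0)=T\A f-\tilde WTf+Gf'(0).
\]
This is (\ref{I}).

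\subsection{Each row is an initial-boundary value problem}
Let $\Psi$ be diagonal. Extend the coefficients to $\mathbb R$, constant outside a bounded interval and with all their assumed properties. The matrices $\tilde F$ and $\tilde W$ are diagonal, so (\ref{f1})--(\ref{f3}) is a closed system for each row. Fix $i$, and set
\[
y=(K_{i1},\dots,K_{in},L_{i1},\dots,L_{in})^{\top},\qquad \tau=\int_\xi^x\frac{d\eta}{s_i(\eta)} .
\]
In the variables $(\xi,\tau)$, the operator $s_i(x)\partial_x$ becomes $\partial_\tau$, and $\partial_\xi$ becomes $\partial_\xi-s_i(\xi)^{-1}\partial_\tau$. Dividing by $\pm s_j(\xi)$, we obtain
\begin{equation}\label{ibvp}
\partial_\xi y_m+d_m(\xi)\,\partial_\tau y_m=(M(\xi,\tau)y)_m,\qquad
d_j=\frac1{s_j}-\frac1{s_i},\quad d_{n+j}=-\frac1{s_j}-\frac1{s_i},
\end{equation}
with $M\in C^1$. The $2n$ numbers $d_m(\xi)$ are distinct. We have $d_i=0$, $d_m>0$ for $i<m\le n$, and $d_m<0$ otherwise. Choose $\theta>0$ with $|d_m|\ge2\theta$ for all $m\ne i$.

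The diagonal $\xi=x$ is now the initial line $\tau=0$. There, (\ref{f3}) prescribes every $y_m$ with $m\neq i$, while its condition on $K_{ii}$ reads $0=0$. Condition (\ref{k3}) prescribes on $\xi=0$ exactly the components with $d_m\ge0$. The boundary conditions therefore have the form
\begin{equation}\label{data}
y_m(\xi,0)=y_m^0(\xi)\quad(m\ne i),\qquad y_m(0,\tau)=h_m(\tau)\quad(d_m\ge0),
\end{equation}
with $C^1$ data. For (\ref{k3}) we need $h=0$, but it will be useful to allow any $h$.

\subsection{Solving the row problem}\label{sec-rows}
Let $\rho>0$, $\Delta=\{\xi,\tau\ge0:\tau+\theta\xi\le\rho\}$ and $\Theta_m(\xi)=\int_0^\xi d_m$. The curves $\Gamma_m=\{\tau=\Theta_m(\xi)\}$ with $d_m>0$ meet only at the origin, and they cut $\Delta$ into sectors. Let $X$ be the Banach space of functions that are $C^1$ up to the boundary on each sector.

\begin{lem}\label{l-row}
Problem (\ref{ibvp}), (\ref{data}) has a unique solution $y\in X$ in which each $y_m$ jumps at most across its own curve $\Gamma_m$. If $y^0=0$, then $|y(0,\tau)|\le a\max_{[0,\tau]}|h|$.
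\end{lem}
\begin{proof}
The $m$th characteristic through $(\xi,\tau)$ is $\eta\mapsto(\eta,r+\Theta_m(\eta))$, where $r=\tau-\Theta_m(\xi)$. Follow it with $\eta$ decreasing if $d_m\ge0$, and with $\eta$ increasing if $d_m<0$. In both cases $\tau+\theta\xi$ decreases at a rate of at least $\theta$. The characteristic therefore stays in $\Delta$ until it reaches a point, with abscissa $\xi_m$, where (\ref{data}) prescribes a value. Call this value $\bar y_m(\xi,\tau)$; then $\bar y\in X$. The problem is equivalent to
\[
y=\bar y+Jy,\qquad (Jy)_m(\xi,\tau)=\int_{\xi_m}^\xi(My)_m\big(\eta,r+\Theta_m(\eta)\big)\,d\eta .
\]
In the norm $\|y\|=\sup_\Delta\e^{-\mu(\tau+\theta\xi)}\max_m|y_m|$, the rate of decrease just noted gives
\[
\|Jy\|\le\frac{a}{\mu\theta}\|y\|\le\tfrac12\|y\|
\]
once $\mu$ is fixed large enough.

Let $y\in X$. As $(\xi,\tau)$ ranges over one sector, the characteristic crosses a fixed list of curves $\Gamma_k$, $k\neq m$. The crossing abscissas solve $\Theta_k(\eta)-\Theta_m(\eta)=r$, so they are $C^1$ functions of $r$, because $d_k\ne d_m$. The same is true of $\xi_m$. Splitting the integral at these points shows that $Jy\in X$. Differentiating it in $\tau$ produces $Jy_\tau$, an integral of $M_\tau y$, and finitely many endpoint terms bounded by $a\sup|y|$. Hence
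\[
\|(Jy)_\tau\|\le\tfrac12\|y_\tau\|+a\|y\|,\qquad \partial_\xi(Jy)_m=(My)_m-d_m\partial_\tau(Jy)_m .
\]
It follows that $J^k\bar y=O(k2^{-k})$ in $X$, so $y=\sum_{k\geq0}J^k\bar y$ is the unique solution in $X$. The component $y_m$ is continuous along its characteristics, and thus across each $\Gamma_k$ with $k\ne m$. The last assertion is the bound $\|y\|\le2\|\bar y\|$, applied on the smaller triangle with $\rho$ replaced by $\tau$.
\end{proof}

Take $\rho=\int_0^1d\eta/s_i$. Since $2\theta\le|d_{n+i}|=2/s_i$, the triangle $\Delta$ contains the image of $\mathcal T$. In the original variables, $\Gamma_j$ is the arc $\int_0^xd\eta/s_i=\int_0^\xi d\eta/s_j$. It satisfies $s_i(x)\gamma'=s_j(\gamma)$, and it meets the sides $\xi=0$ and $\xi=x$ only at the origin. So the kernels $K,L$ assembled from the $n$ rows meet the requirements of Section~\ref{sec-first}, and (\ref{I}) holds. The choice $h=0$ proves Theorem~\ref{th-ker} for diagonal $\Psi$.

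\subsection{Non-diagonal $\Psi$}\label{sec-general}
Now the term $\Psi K_x$ couples different rows, a feature absent from the kernel equations of \cite{HDVK,HVDK}. We map both $\A$ and $\B$ to the operator $\B_0$ obtained from $\B$ by replacing $\Psi$ with its diagonal part. Let $\pi$ be the projection of a matrix onto its entries with $i\le j$.

For each upper triangular $h\in C^1[0,1]$, the construction above gives a kernel $K_1^h$ with
\[
\B_0T_1f=T_1\A f+G_1f'(0),\qquad \pi K_1^h(x,0)=h(x).
\]
Repeat the construction with $\B$ in the role of $\A$, and with the vertex of the triangle moved from $(0,0)$ to $(-\ell,-\ell)$. The curves $\Gamma_m$ then satisfy $\tau\ge2\theta\ell$ for $\xi\ge0$, so they miss $\mathcal T$ when $\ell$ is large. Restricting to $\mathcal T$, we get a kernel $K_2\in C^1(\mathcal T)$ with
\[
\B_0T_2f=T_2\B f+G_2f'(0).
\]
Here $T_k$ and $G_k$ are associated with $K_k$ as before. Write $T_2^{-1}=I+\mathsf R$. The resolvent kernel $R$ is $C^1$, because $\mathsf R=\mathsf K_2+\mathsf K_2\mathsf R=\mathsf K_2+\mathsf R\mathsf K_2$.

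The map $T=T_2^{-1}T_1$ has the form (\ref{T}), with
\[
K(x,\xi)=N(x,\xi)+\int_\xi^xR(x,\eta)N(\eta,\xi)\,d\eta,\qquad N=K_1^h-K_2 .
\]
Splitting the integral at the arcs of $K_1^h$ shows that $K$ is piecewise $C^1$. By Proposition~\ref{p-T} and the two identities above, $T$ satisfies (\ref{I}) with $G=T_2^{-1}(G_1-G_2)=-K(\cdot,0)\Sigma(0)$. It remains to arrange (\ref{k3}), which reads
\[
h(x)=(\mathcal Hh)(x):=\pi\Big[K_2(x,0)-\int_0^xR(x,\eta)\,(K_1^h-K_2)(\eta,0)\,d\eta\Big].
\]
The map $\mathcal H$ preserves $C^1$. By linearity and the last assertion of Lemma~\ref{l-row},
\[
|\mathcal Hh-\mathcal H\bar h|(x)\le a\int_0^x\max_{[0,\eta]}|h-\bar h|\,d\eta,\qquad
\|\mathcal Hh-\mathcal H\bar h\|_{C^1}\le a\max_{[0,1]}|h-\bar h| .
\]
Consecutive Picard iterates thus differ by $O(a^k/k!)$ in $C^1$, and they converge to a fixed point. This proves Theorem~\ref{th-ker}.\qed

\section{The full advection matrix cannot be kept in the target}\label{sec-ex}
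The Lyapunov argument of \cite{VK} bounds $\int w^\top Q\Phi w_x$ by the $Q$-weighted energy, with a constant that depends on $\Phi$ alone. That estimate actually involves $\|Q^{1/2}\Phi Q^{-1/2}\|$, and the weight $Q$ is chosen afterwards as a function of $G$. The next result shows that no other argument can close this gap.

\begin{prop}\label{p-ex}
There are smooth $\Sigma$ and $\Phi$, with $n=2$, that have the following property. For every $z>0$ there are a smooth $\Lambda$ and a matrix $C$ with $c_1,c_2\ge z^2$ such that, for every solution $K$ of (\ref{k0})--(\ref{k3}) with $\Psi=\Phi$, the closed loop (\ref{plant}), (\ref{law}) has a nonzero equilibrium.
\end{prop}
\begin{proof}
Let $\chi,\lambda\ge0$ be smooth, nonzero functions supported in $(0.49,0.51)$ and $(0.70,0.72)$, respectively, with $\chi(1-x)=\chi(x)$. Take
\[
\Sigma=\begin{bmatrix}9&0\\0&1\end{bmatrix},\qquad
\Phi=\begin{bmatrix}0&\chi''\\0&0\end{bmatrix},\qquad
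\Lambda=\begin{bmatrix}-z^2&0\\ \lambda&-z^2\end{bmatrix},\qquad C=z^2\Sigma .
\]

We first compute $G$ on $[0,0.51]$. The entries $p=K_{21}$ and $q=K_{22}$ satisfy
\begin{align*}
p_{xx}-9p_{\xi\xi}&=\lambda(\xi)q,& p(x,x)&=0,& 8p_x(x,x)&=\lambda(x),\\
q_{xx}-q_{\xi\xi}&=-(\chi''(\xi)p)_\xi,& \tfrac d{dx}q(x,x)&=0,& q(x,0)&=0 .
\end{align*}
Put $\eta_+=(3x-\xi)/2$ and $\eta_-=(3x+\xi)/4$. Each set $\mathcal T\cap\{\eta_+\le r\}$, $r\le1$, is a domain of determinacy for the Cauchy data of $p$. On $\{\eta_+\le0.7\}$ the source and the data vanish, so $p=0$ there. Since $\eta_+=\xi+\frac32(x-\xi)$, it follows that $\chi''p=0$ in the strip $x-\xi\le0.1$. By d'Alembert's formula, $q=0$ in that strip. Consequently $\lambda q=0$ on $\{\eta_+\le0.85\}$, and there $p=\frac16\int_{\eta_-}^{\eta_+}\lambda$. So, whatever the solution $K$, the only nonzero entry $g(x)=-9p(x,0)$ of $G$ satisfies
\[
g(0)=0,\qquad g'(x)=-\tfrac94\lambda(3x/2)\quad\text{for }0\le x\le0.51 .
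\]
On this interval, the support of $g'$ lies to the left of that of $\chi$.

Next, let $w$ solve $\B w=Gw'(0)$ with $w(0)=0$ and $w'(0)=(\nu_1,\nu_2)^\top$, that is,
\[
w_1''-z^2w_1=-\tfrac19\chi''w_2',\qquad w_2''-z^2w_2=\nu_1g .
\]
Then $w_2'(x)=\nu_2\cosh zx+\frac{\nu_1}z\int_0^x\sinh(z(x-\eta))g'(\eta)\,d\eta$. On the support of $\chi$ this has the form $A\cosh zx+B\sinh zx$, with
\[
B=-\frac{9\nu_1}{4z}I_\lambda,\qquad I_\lambda=\int_0^1\cosh(z\eta)\lambda(3\eta/2)\,d\eta>0 .
\]
Two integrations by parts and the symmetry of $\chi$ give
\begin{align*}
\int_0^1\chi''\sinh(z(1-x))\cosh zx\,dx&=2z^2\int_0^1\chi\sinh(z(1-2x))\,dx=0,\\
\int_0^1\chi''\sinh(z(1-x))\sinh zx\,dx&=-2z^2I_\chi,\qquad I_\chi=\int_0^1\chi\cosh(z(1-2x))\,dx>0 .
\end{align*}
Therefore
\[
zw_1(1)=\nu_1\sinh z-\frac19\int_0^1\sinh(z(1-x))\chi''w_2'\,dx=\nu_1\Big(\sinh z-\frac z2I_\chi I_\lambda\Big).
\]
Scale $\lambda$ so that the last factor vanishes; this choice does not depend on $K$. Then $w_1(1)=0$ for all $(\nu_1,\nu_2)$, and some nonzero pair also satisfies the single linear condition $w_2(1)=0$. By Proposition~\ref{p-T}, $u_0=T^{-1}w$ is a nonzero equilibrium of the closed loop, with $b=0$.
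\end{proof}

Since $\Sigma$ and $\Phi$ are fixed and $z$ is arbitrary, no threshold $c^*$ depending only on $\Sigma$ and $\Phi$ can work with $\Psi=\Phi$. Theorem~\ref{th-main} stabilizes the same plants with $\Psi=0$ and $c^*=0$.

\section{Conclusion}\label{sec-concl}
Every plant considered in \cite{VK} can be stabilized in $H^1$, at any rate, by a backstepping feedback. The proof needs only one hyperbolic initial-boundary value problem per row of the kernel and one energy inequality per component of the target. The original kernel equations are always solvable, and they yield the stated stability when $\Phi$ is lower triangular. For general $\Phi$, replacing the advection of the target by its diagonal part both repairs the result and gives the shortest proof.

\end{document}
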